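\documentclass[11pt]{article}

\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{cite}
\numberwithin{equation}{section}

\newcommand{\dd}{\partial}
\newcommand{\half}{\frac{1}{2}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}

\title{Conserved currents in all covariant formulations\\ of general relativity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  We determine all co-dimension 2 forms that the cohomological
  construction yields, for arbitrary vector fields, when the
  formulation of a generally covariant theory is changed. They are the
  Iyer-Wald form plus a covariant corner term, and every such term is
  produced by suitable auxiliary fields. First order formulations give
  precisely the Iyer-Wald forms. For general relativity without an
  additional length scale, the result of the Palatini formulation is
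  thus shared by all first order formulations built on the metric,
  while the others depend on one parameter, or two in four
  dimensions. For any metric theory and to all orders in derivatives,
  the charges of asymptotic Killing vectors are then shown not to
  depend on the formulation under standard anti-de Sitter or flat
  fall-off conditions. The only exception is a multiple of the dual
  charges at null infinity in four dimensions.
\end{abstract}

\section{Introduction}

General relativity follows from many variational principles, which
differ by auxiliary fields and by the choice of variables. In the
cohomological approach \cite{BB,Barnich03,BC}, each of them comes with
its own co-dimension 2 forms $k_\xi$, computed from the field
equations alone. For the Palatini action, these forms have been
obtained by Barnich, Mao and Ruzziconi \cite{BMR}. They showed that
the result agrees on-shell with that of the metric formulation when
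$\xi$ is a Killing vector, and observed that the agreement may be lost
for asymptotic Killing vectors.

For exact symmetries, the charges are known not to depend on auxiliary
fields \cite{Barnich03}. For other vector fields, the comparison has
been made case by case. The metric expression differs from that of
Iyer and Wald \cite{LW,IW} by a corner term \cite{BC}, recently
recovered from another starting point in \cite{AS}, which drops out in
Bondi and Fefferman-Graham gauges \cite{Ruzziconi}. Vielbein
formulations have been treated in \cite{Cartan,DPS,OS1,FGP}, and the
covariant phase space of the Palatini action with boundaries in
\cite{BMVV}. The Holst term gives rise to the dual charges of
\cite{GGPope} at null infinity and does not contribute at spatial
infinity \cite{GGPerry,OS2}, while Gauss-Bonnet and Pontryagin terms
are subleading at null infinity \cite{GM}. For extremal black holes,
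auxiliary fields can even change the central charge
\cite{KK,ACOTT,Compere}. To our knowledge, it has not been determined
which forms can arise from some formulation, nor which asymptotic
charges are common to all of them.

We answer both questions. The forms $k_\xi$ of the covariant
formulations of a given theory are exactly the Iyer-Wald form plus an
arbitrary covariant corner term. Those of first order formulations are
exactly the Iyer-Wald forms, with all the ambiguities described in
\cite{JKM,IW}. For a metric theory, this infinite-dimensional freedom
has a part without derivatives, which depends on two numbers $\alpha$
and $\beta$. Nothing else is present for general relativity without an
additional length scale. In every metric theory, only $\beta$ can
affect the standard asymptotic charges, and it does so only at null
infinity in four dimensions. Both numbers vanish for first order
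formulations built on the metric.

That two formulations differ by a corner term is a short consequence
of a known exactness lemma \cite{Takens,Anderson,Wald90}, and the two
terms without derivatives are those met in \cite{BC} and
\cite{GGPerry,OS2}. The new steps are the converse and the control of
all other corner terms at infinity. For the converse, we use Lepage
forms \cite{Krupka} and promote the derivatives of the fields to
independent variables, as in the Hamiltonian treatments of higher
order Lagrangians of \cite{CLMV,Vitagliano} (see also
\cite{Grigoriev}). In those treatments, the momenta are not fixed by
the field equations. Here they are fixed covariantly, in such a way
that a prescribed current results. At infinity, we use a rescaling of
the coordinates that suppresses every derivative, including the one
along retarded time.

The plan is the following. We first recall how the co-dimension 2
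forms are determined by a presymplectic current. Next, we work out
what happens to this current under a change of formulation, and
construct a formulation for any given current. We then specialize to
metric theories, compare with the Palatini result, and end with the
asymptotic charges.

\section{Co-dimension 2 forms and presymplectic currents}

\subsection{General case}
\label{sec:general}

Let $L$ be a Lagrangian density for fields $\phi^i$ in $n\geq 3$
dimensions, and let $\cE_i=\delta L/\delta\phi^i$. Local functions
depend on finitely many derivatives of the fields and are smooth for
all values of these derivatives. Forms of co-dimension 1 and 2 are
represented by densities $j^\mu$ and $k^{\mu\nu}=-k^{\nu\mu}$. The
exterior derivative in field space is $d_V$, so that
$d_V\theta[\delta_1\phi,\delta_2\phi]
=\delta_1\theta[\delta_2\phi]-\delta_2\theta[\delta_1\phi]$ for
commuting variations. The sign $\approx$ means that $\phi^i$ solves
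the field equations and that its variations solve the linearized ones.

A \emph{presymplectic current} of $L$ is a local expression $w^\mu$,
bilinear and antisymmetric in two variations, such that
\begin{equation}
  \label{green}
  \dd_\mu w^\mu[\delta_1\phi,\delta_2\phi]
  =\delta_1\phi^i\,\delta_2\cE_i-\delta_2\phi^i\,\delta_1\cE_i
\end{equation}
holds off-shell. An example is $d_V\theta^\mu$ for any
\emph{potential} $\theta^\mu$, that is, any solution of
\begin{equation}
  \label{potential}
  \delta L=\cE_i\,\delta\phi^i+\dd_\mu\theta^\mu[\delta\phi].
\end{equation}
A \emph{corner term} is a local bilinear expression
$E^{\mu\nu}[\delta_1\phi,\delta_2\phi]$ that is antisymmetric both in
$\mu,\nu$ and in the variations. Adding $\dd_\nu E^{\mu\nu}$ to
$w^\mu$ preserves \eqref{green}.

A gauge symmetry $\delta_f\phi^i=R^i_f$ has a weakly vanishing Noether
current, $R^i_f\cE_i=\dd_\mu S^\mu_f$. The co-dimension 2 form $k_f$
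is the image of $S_f$ under the horizontal contracting homotopy
\cite{BB,BC}. We normalize it as in \cite{BMR},
\begin{equation}
  k_f^{\mu\nu}=\half\delta\phi^i\frac{\delta S_f^\mu}{\delta\phi^i_\nu}
  +\frac23\dd_\sigma\Big[\delta\phi^i
  \frac{\delta S_f^\mu}{\delta\phi^i_{\nu\sigma}}\Big]+\dots
  -(\mu\leftrightarrow\nu).
\end{equation}
Applying the homotopy to $\delta_1\phi^i\cE_i$ and antisymmetrizing in
the variations gives a presymplectic current $W^\mu$, called the
invariant one. We use the following result (Lemma 1 and equation (3.9)
of \cite{BC}, in the present conventions): for arbitrary gauge
parameters $f$,
\begin{equation}
  \label{breaking}
  \dd_\nu k^{\mu\nu}_f[\delta\phi]\approx W^\mu[\delta\phi,R_f].
\end{equation}
The right hand side is the breaking term of \cite{BMR}.

\subsection{Identically conserved currents}
\label{sec:exact}

Suppose that $j^\mu[v]$ or $j^{\mu\nu}[v]=-j^{\nu\mu}[v]$ is a linear
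differential operator in $v$ whose divergence vanishes for all
$v$. Then it is the divergence of a totally antisymmetric operator
$U^{\mu\nu}[v]$ or $U^{\mu\nu\rho}[v]$ \cite{Takens,Anderson,Wald90}.
We recall the proof because its details are needed below.

Let $j$ be of order $m$, with principal symbol $j(p)$. The assumption
gives $p_\mu j^\mu(p)=0$, respectively $p_\nu j^{\mu\nu}(p)=0$. Define
\begin{equation}
  \label{symbols}
  U^{\mu\nu}(p)=\frac{1}{m+1}\Big(\frac{\dd j^\mu}{\dd p_\nu}
  -\frac{\dd j^\nu}{\dd p_\mu}\Big),\qquad
  U^{\mu\nu\rho}(p)=\frac{1}{m+2}\Big(\frac{\dd j^{\mu\nu}}{\dd p_\rho}
  +\frac{\dd j^{\nu\rho}}{\dd p_\mu}+\frac{\dd j^{\rho\mu}}{\dd p_\nu}\Big).
\end{equation}
Differentiating the assumption with respect to $p$ and using
homogeneity yields $p_\nu U^{\mu\nu}=j^\mu$, respectively
$p_\rho U^{\mu\nu\rho}=j^{\mu\nu}$. In particular, $j=0$ if $m=0$. If
$m>0$, replace the powers of $p$ in $U$ by symmetrized derivatives of
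$v$ and subtract the divergence of $U$ from $j$. This lowers the
order, and the claim follows by induction. The procedure is linear in
$j$. If covariant derivatives are used, it is also covariant and
globally defined.

There are two consequences. Taking $v=f$ on a given solution shows
that \eqref{breaking} determines $k_f$ on-shell up to an exact form
$\dd_\rho U^{\mu\nu\rho}$. We write $\simeq$ for equality in this
sense. Taking $v=\delta_1\phi$ and antisymmetrizing the result in the
variations shows that any two presymplectic currents of $L$ differ by
the divergence of a corner term.

\subsection{Second order field equations}
\label{sec:second}

When $\cE_i$ is at most of second order, the homotopy formula gives
\begin{equation}
  \label{W2}
  W^\mu=\frac{\dd\cE_i}{\dd\phi^j_{\mu\nu}}\,
  \delta_1\phi^i\dd_\nu\delta_2\phi^j
  +\half\frac{\dd\cE_i}{\dd\phi^j_\mu}\,\delta_1\phi^i\delta_2\phi^j
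  -(1\leftrightarrow2).
\end{equation}
Consider any presymplectic current of the same order,
\begin{equation}
  w^\mu=P^{\mu\nu}_{ij}\,\delta_1\phi^i\dd_\nu\delta_2\phi^j
  +K^\mu_{ij}\,\delta_1\phi^i\delta_2\phi^j-(1\leftrightarrow2).
\end{equation}
The terms with two derivatives in \eqref{green} give
$P^{\mu\nu}_{ij}=P^{\nu\mu}_{ji}$ and
$P^{(\mu\nu)}_{ij}=\dd\cE_i/\dd\phi^j_{\mu\nu}$. Hence
\begin{equation}
  \label{Ww}
  W^\mu=w^\mu-\dd_\nu\big(P^{[\mu\nu]}_{ij}\delta_1\phi^i\delta_2\phi^j\big),
\end{equation}
because the difference of the two sides is identically conserved and
contains no derivatives of the variations. In other words, $W$ is the
only presymplectic current of order at most one with
$P^{[\mu\nu]}_{ij}=0$. This characterization is unaffected by changes
of coordinates and by $x$-dependent point transformations of the
fields, so that $W$ is covariant under both.

If $L$ depends on first derivatives only, \eqref{Ww} applied to
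$w=d_V\theta$ becomes
\begin{equation}
  \label{hessian}
  W^\mu=d_V\theta^\mu
  +\dd_\nu\big(H^{[\mu\nu]}_{ij}\delta_1\phi^i\delta_2\phi^j\big),\qquad
  \theta^\mu=\frac{\dd L}{\dd\phi^i_\mu}\delta\phi^i,\qquad
  H^{\mu\nu}_{ij}=\frac{\dd^2L}{\dd\phi^i_\mu\dd\phi^j_\nu}.
\end{equation}
We call a Lagrangian \emph{first order} if it is affine in the first
derivatives and contains no higher ones, as is the case for the
Palatini Lagrangian. The order of the gauge transformations is not
restricted. For such a Lagrangian, $W=d_V\theta$.

\section{Change of formulation}

\subsection{General case}
\label{sec:change}

By a \emph{formulation} of $L$, we mean a Lagrangian $L'$ for fields
$\Phi^a$, with Euler-Lagrange derivatives $\cE'_a$, together with a
local map $\Phi^a=\sigma^a[\phi]$. Denoting substitution by
$\sigma^*$, we require that
\begin{enumerate}
\item[(i)] the Euler-Lagrange derivatives of $\sigma^*L'$ are the $\cE_i$,
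\item[(ii)] each $\sigma^*\cE'_a$ is a linear combination of the
  $\cE_i$ and of their total derivatives.
\end{enumerate}
The main example is $\Phi=(\phi,y)$, with auxiliary fields $y$ whose
elimination gives back $L$. Invertible field redefinitions involving
derivatives are covered as well. So is the Palatini version of
Lovelock gravity, where the Levi-Civita connection solves the
connection equation \cite{ESJ} without necessarily being its only
solution. By (ii), $\sigma$ sends solutions to solutions and
linearized solutions to linearized solutions. The forms $k'_f$ of $L'$
are evaluated on these images, for gauge transformations that
correspond to each other, $R'^a_f\approx\delta_f\sigma^a$.

Integrating by parts and using (i), one has
\begin{equation}
  \label{tau}
  (\sigma^*\cE'_a)\,\delta\sigma^a
  =\cE_i\,\delta\phi^i+\dd_\mu\tau^\mu[\delta\phi],
\end{equation}
where $\tau$ is linear in the $\sigma^*\cE'_a$ and their
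derivatives. For auxiliary fields, $\tau=0$. In general,
$d_V\tau\approx0$ by (ii). Now apply $d_V$ to \eqref{tau}. The left
hand side becomes $-\dd_\mu\sigma^*W'^\mu$, by the identity
\eqref{green} for $L'$. It follows that
\begin{equation}
  \label{induced}
  w=\sigma^*W'+d_V\tau
\end{equation}
is a presymplectic current of $L$. We refer to it as the current of
the formulation. Equation \eqref{breaking} for $L'$ then reads
$\dd_\nu k'^{\mu\nu}_f\approx w^\mu[\delta\phi,R_f]$.

By section \ref{sec:exact}, $w^\mu=W^\mu+\dd_\nu E^{\mu\nu}$ for a
corner term that is computed from \eqref{symbols} and does not depend
on $f$. The form $k'_f-k_f-E[\delta\phi,R_f]$ is on-shell closed for
all $f$, and therefore exact. We conclude that, \emph{for any
  formulation and for arbitrary gauge parameters,}
\begin{equation}
  \label{comparison}
  k'^{\mu\nu}_f[\delta\phi]\simeq
  k^{\mu\nu}_f[\delta\phi]+E^{\mu\nu}[\delta\phi,R_f].
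\end{equation}
For reducibility parameters, $R_f=0$ and the last term is absent.

\subsection{Covariant case}
\label{sec:covariant}

From now on, the $\phi^i$ are tensor fields that include a Lorentzian
metric $g_{\mu\nu}$, with Levi-Civita derivative $D_\mu$. A local
expression is \emph{covariant} if it has no explicit dependence on
$x$, takes the same form in all positively oriented charts and has the
appropriate transformation law. We assume that $L$ is a covariant
scalar density, and the gauge transformations are
$\cL_\xi\phi^i$. Integrating by parts with $D_\mu$ gives a covariant
potential.

By an \emph{Iyer-Wald current}, we mean $d_V\theta$, where $\theta$ is
any covariant potential of any covariant Lagrangian with
Euler-Lagrange derivatives $\cE_i$. The associated co-dimension 2 form
is \cite{IW}
\begin{equation}
  \label{IW}
  k^{{\rm IW}\,\mu\nu}_\xi=\delta Q^{\mu\nu}_\xi
  +\xi^\mu\theta^\nu-\xi^\nu\theta^\mu,\qquad
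  \dd_\nu k^{{\rm IW}\,\mu\nu}_\xi\approx
  d_V\theta^\mu[\delta\phi,\cL_\xi\phi],
\end{equation}
where $Q_\xi$ is the Noether charge,
$\theta^\mu[\cL_\xi\phi]-\xi^\mu L\approx\dd_\nu Q_\xi^{\mu\nu}$, and
$\xi$ is not varied.

A formulation is covariant if the $\Phi^a$ are geometric objects
(tensors, connections, or more generally sections of a natural bundle)
and if $L'$ and $\sigma$ are covariant. Then
$\cL_\xi\Phi^a=\delta_\xi\sigma^a$ holds automatically. By section
\ref{sec:second}, $W'$ is covariant when the $\cE'_a$ are at most of
second order. Beyond second order, the homotopy formula has to be
covariantized. In that case we allow $W'$ to be any covariant
presymplectic current of $L'$ and define $k'_\xi$ through
\eqref{breaking}, so that no particular covariantization is assumed.

When the integrations by parts in \eqref{tau} are done with $D_\mu$,
the current \eqref{induced} is covariant. Repeating the previous
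argument with an Iyer-Wald current in place of $W$ gives
\begin{equation}
  \label{covcomp}
  w^\mu=d_V\theta^\mu+\dd_\nu E^{\mu\nu},\qquad
  k'^{\mu\nu}_\xi\simeq k^{{\rm IW}\,\mu\nu}_\xi
  +E^{\mu\nu}[\delta\phi,\cL_\xi\phi],
\end{equation}
with a covariant corner term $E$.

If $L'$ is first order, then $W'=d_V\theta'$. Here $\theta'$ is
covariant, being the only potential without derivatives of
$\delta\Phi^a$. By \eqref{tau}, $\sigma^*\theta'+\tau$ is a covariant
potential for $\sigma^*L'$. Hence the current
$w=d_V(\sigma^*\theta'+\tau)$ of a first order formulation is itself
an Iyer-Wald current.

\section{Formulation with a prescribed current}
\label{sec:converse}

\subsection{Variational principle}

Let $w$ be an arbitrary covariant presymplectic current of $L$,
decomposed as in \eqref{covcomp}. If $w$ is an Iyer-Wald current, we
take for $L$ and $\theta$ the Lagrangian and the potential that define
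it, so that $E=0$. Choose $N\geq1$ such that $L$, $\theta$ and $E$
contain at most $N$ derivatives of $\phi^i$ and at most $N-1$
derivatives of the variations.

We introduce independent fields $\psi^i_{(\lambda)}$, for symmetric
multi-indices with $0\leq|\lambda|\leq N$. They are defined to
transform like the derivatives $\dd_{(\lambda)}\phi^i$, and
$\psi^i=\phi^i$. Together they form a section of the bundle of
$N$-jets. Let $I$ stand for a pair $(i,(\lambda))$ with
$|\lambda|\leq N-1$, and write $\psi^I=\psi^i_{(\lambda)}$,
$\psi^I_\mu=\psi^i_{(\lambda)\mu}$ and
$\delta\phi^I=\dd_{(\lambda)}\delta\phi^i$. Then
\begin{equation}
  \theta^\mu=\theta^\mu_I\,\delta\phi^I,\qquad
  E^{\mu\nu}=E^{\mu\nu}_{IJ}\,\delta_1\phi^I\delta_2\phi^J,\qquad
  E^{\mu\nu}_{IJ}=-E^{\nu\mu}_{IJ}=-E^{\mu\nu}_{JI},
\end{equation}
and $L$, $\theta^\mu_I$, $E^{\mu\nu}_{IJ}$ can be regarded as
functions of the undifferentiated $\psi$'s. Define
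\begin{equation}
  z^I_\mu=\dd_\mu\psi^I-\psi^I_\mu.
\end{equation}
This is the difference of two tangent vectors to the bundle of
$(N-1)$-jets which both project onto $\dd/\dd x^\mu$. It is thus a
vertical vector: $z^I_\mu$ transforms like $\delta\phi^I$ in the index
$I$, and like a covector in $\mu$. As a consequence, replacing
$\delta\phi^I$ by $z^I_\mu$ in a covariant expression gives a
covariant expression with one more lower index.

We apply this rule to the symmetrized covariant derivatives
\begin{equation}
  D_{(\lambda_1}\cdots D_{\lambda_m)}\delta\phi^i
  =\dd_{\lambda_1}\cdots\dd_{\lambda_m}\delta\phi^i
  +\sum_{|\rho|<m}c^{\,i(\rho)}_{j\lambda_1\dots\lambda_m}
  \dd_{(\rho)}\delta\phi^j,\qquad 0\leq m\leq N-1,
\end{equation}
whose coefficients contain at most $m$ derivatives of the metric and
can thus also be regarded as functions of $\psi$. After
symmetrization over $\lambda_1,\dots,\lambda_m,\mu$, one gets the
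tensors
\begin{equation}
  \label{chi}
  \chi^i_{\lambda_1\dots\lambda_m\mu}={\rm Sym}\Big[
  \dd_\mu\psi^i_{\lambda_1\dots\lambda_m}
  -\psi^i_{\lambda_1\dots\lambda_m\mu}
  +\sum_{|\rho|<m}c^{\,i(\rho)}_{j\lambda_1\dots\lambda_m}(\psi)
  \big(\dd_\mu\psi^j_{(\rho)}-\psi^j_{(\rho)\mu}\big)\Big].
\end{equation}
With tensor densities $\pi^{(\lambda)}_i$, $1\leq|\lambda|\leq N$, as
multipliers, we set
\begin{equation}
  \label{Lprime}
  L'[\psi,\pi]=L(\psi)+\theta^\mu_I(\psi)\,z^I_\mu
  +\half E^{\mu\nu}_{IJ}(\psi)\,z^I_\mu z^J_\nu
  +\pi^{(\lambda)}_i\chi^i_{(\lambda)}.
\end{equation}
Each term is a covariant scalar density and contains at most first
derivatives. If $E=0$, $L'$ is first order.

\subsection{Elimination of the auxiliary fields}

The equations of the multipliers are $\chi^i_{(\lambda)}=0$. Suppose
that $\psi^i_{(\lambda)}=\dd_{(\lambda)}\phi^i$ for $|\lambda|\leq m$,
which is true for $m=0$. Then the sum in \eqref{chi} vanishes, and the
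equation $\chi^i_{\lambda_1\dots\lambda_m\mu}=0$ extends this relation
to $|\lambda|=m+1$. The equations of the multipliers are therefore
solved algebraically, one after the other, and are equivalent to
$z^I_\mu=0$.

At $z^I_\mu=0$, an arbitrary variation of \eqref{Lprime} gives
\begin{equation}
  \label{variation}
  \delta L'=\Big[\frac{\dd L}{\dd\psi^i_{(\lambda)}}\delta\psi^i_{(\lambda)}
  -\dd_\mu\theta^\mu_I\,\delta\psi^I-\theta^\mu_I\,\delta\psi^I_\mu\Big]
  +\pi^{(\lambda)}_i\delta\chi^i_{(\lambda)}
  +\dd_\mu\big(\theta^\mu_I\delta\psi^I\big).
\end{equation}
The square bracket contains no derivatives of the $\delta\psi$'s. For
$\delta\psi^i_{(\lambda)}=\dd_{(\lambda)}\delta\phi^i$, it equals
$\cE_i\delta\phi^i$ by \eqref{potential}. Since such variations take
arbitrary values at a given point, the bracket equals
$\cE_i\delta\psi^i$ for all variations.

The equations of the $\psi^i_{(\lambda)}$ with $|\lambda|\geq1$ thus
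come from the term $\pi\,\delta\chi$ alone. By \eqref{chi},
$\delta\chi^i_{(\lambda)}$ equals $-\delta\psi^i_{(\lambda)}$ plus
terms in the $\delta\psi^j_{(\rho)}$ with $|\rho|<|\lambda|$ and their
first derivatives. The equation of $\psi^i_{(\lambda)}$ therefore
expresses $\pi^{(\lambda)}_i$ linearly and homogeneously in terms of
multipliers of higher rank and their derivatives. Starting from
$|\lambda|=N$, all multipliers are found to vanish. The linearized
equations have the same triangular structure.

All fields other than $\psi^i=\phi^i$ are thus auxiliary. The map
$\sigma$ is given by $\psi^i_{(\lambda)}=\dd_{(\lambda)}\phi^i$,
$\pi^{(\lambda)}_i=0$, and one has $\sigma^*L'=L$, $\tau=0$. It is
essential here that only the symmetrized constraints \eqref{chi} are
imposed. Multipliers for all the $z^I_\mu$ would be left partly
undetermined by the field equations.

\subsection{Construction of the co-dimension 2 form}

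Formula \eqref{hessian} applies to $L'$. The only differentiated
fields are the $\psi^I$, and
\begin{equation}
  \frac{\dd L'}{\dd(\dd_\mu\psi^I)}=\theta^\mu_I+E^{\mu\nu}_{IJ}z^J_\nu
  +\pi^{(\lambda)}_i\frac{\dd\chi^i_{(\lambda)}}{\dd(\dd_\mu\psi^I)},\qquad
  \frac{\dd^2L'}{\dd(\dd_\mu\psi^I)\,\dd(\dd_\nu\psi^J)}=E^{\mu\nu}_{IJ}.
\end{equation}
The first relation gives $\sigma^*\theta'=\theta$. Since $\sigma^*$
commutes with $d_V$ and $\dd_\mu$, we obtain
\begin{equation}
  \sigma^*W'^\mu=d_V\theta^\mu+\dd_\nu E^{\mu\nu}=w^\mu .
\end{equation}

Together with section \ref{sec:covariant}, this proves the following.
\emph{The currents of the covariant formulations of $L$ are exactly
  its covariant presymplectic currents. Their co-dimension 2 forms
  are, on-shell and up to exact forms, exactly the expressions}
\begin{equation}
  \label{main}
  k^{{\rm IW}\,\mu\nu}_\xi[\delta\phi]+E^{\mu\nu}[\delta\phi,\cL_\xi\phi],
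\end{equation}
\emph{with $E$ an arbitrary covariant corner term. The currents of the
  covariant first order formulations are exactly the Iyer-Wald
  currents. In both cases, auxiliary fields suffice to reach all
  possibilities.}

If the coefficients $c$ in \eqref{chi} are set to zero, the same
construction works in a chart for any Lagrangian. The corner term in
\eqref{comparison} is thus arbitrary as well.

\section{Metric theories of gravity}

\subsection{Corner terms without derivatives}
\label{sec:algebraic}

We now take the metric as the only field $\phi^i$, with an arbitrary
covariant Lagrangian, and write $h_{a\,\mu\nu}=\delta_ag_{\mu\nu}$ and
$\kappa^{-1}=16\pi G$. For a covariant corner term $E$, let $E_0$ be
the result of setting to zero all partial derivatives of $g_{\mu\nu}$,
$h_{1\,\mu\nu}$ and $h_{2\,\mu\nu}$. It is covariant under linear
changes of coordinates of positive determinant. It is thus determined
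by its coefficient at $g_{\mu\nu}=\eta_{\mu\nu}$, which is an
$SO(1,n-1)$ invariant tensor with six indices.

Such a tensor is built from $\eta$ and at most one Levi-Civita symbol
$\epsilon$ \cite{Weyl}. Without $\epsilon$, antisymmetry in $\mu,\nu$
leaves a single contraction. The symbol $\epsilon$ can absorb
$\mu,\nu$ and at most one index of each $h_a$, which requires
$n\leq4$. For $n=3$, an odd number of indices would be left, while for
$n=4$ there is again a single contraction. Hence
\begin{equation}
  \label{E0}
  E_0=\kappa(\alpha E_++\beta E_-),
\end{equation}
\begin{equation}
  E_+^{\mu\nu}=\sqrt{|g|}\big(h_1^{\mu\rho}h_{2\,\rho}{}^{\nu}
  -h_1^{\nu\rho}h_{2\,\rho}{}^{\mu}\big),\qquad
  E_-^{\mu\nu}=\epsilon^{\mu\nu\rho\sigma}h_{1\,\rho\lambda}\,h_2^{\lambda}{}_\sigma,
\end{equation}
with constants $\alpha,\beta$, and $\beta=0$ unless $n=4$.

These constants vanish whenever $\dd_\nu E^{\mu\nu}$ is
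$d_V$-closed. Indeed, at a metric with constant components, $d_VE$ is
a trilinear differential operator with constant coefficients, whose
part without derivatives is $d_VE_0$. If $\dd_\nu d_VE^{\mu\nu}=0$,
the divergence of each homogeneous part vanishes separately. The case
$m=0$ of section \ref{sec:exact} then gives $d_VE_0=0$. Let $i_g$
denote contraction with the variation $\delta g_{\mu\nu}=g_{\mu\nu}$.
By inspection, $i_gE_\pm=0$, and $E_\pm$ are homogeneous of degree
$n/2-1$ in $g,h_1,h_2$ together. Cartan's formula gives
\begin{equation}
  \Big(\frac n2-1\Big)E_0=i_gd_VE_0+d_Vi_gE_0=0 .
\end{equation}

Iyer-Wald currents are $d_V$-closed. It follows that the numbers
$\alpha,\beta$ extracted from \eqref{covcomp} depend neither on the
choice of $E$ nor on that of $\theta$. \emph{Every covariant
  formulation thus has well-defined parameters $\alpha,\beta$, and
  they vanish for first order formulations.}

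Both parameters affect the surface integrals. Consider a closed
spacelike surface $S$ of co-dimension 2 and an orthonormal frame in
which the directions $0,1$ are normal to $S$. For a vector field that
vanishes on $S$, the components of its Lie derivative of the metric
with at least one normal index can be prescribed freely on $S$. Take
two such pure gauge perturbations, supported near a point. If $h_1$
has only a $00$ component on $S$ and $h_2$ only a $01$ component, one
can make $\oint_SE_+\neq0$ while $\oint_SE_-=0$. If $h_1$ has only a
$02$ component and $h_2$ only a $03$ component, the roles of $E_+$ and
$E_-$ are exchanged.

\subsection{Reduction to the Palatini result}
\label{sec:GR}

For $L=\kappa\sqrt{|g|}(R-2\Lambda)$, we choose
$\theta^\mu=\kappa\sqrt{|g|}(D_\nu h^{\mu\nu}-D^\mu h)$, where
$h=h^\mu_\mu$. This is the potential $\sigma^*\theta'$ of the Palatini
Lagrangian $L^P$. Its Noether charge is
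$Q_\xi^{\mu\nu}=\kappa\sqrt{|g|}(D^\nu\xi^\mu-D^\mu\xi^\nu)$, and
\eqref{IW} becomes
\begin{equation}
  \label{kP}
  k^{P\,\mu\nu}_\xi=\kappa\sqrt{|g|}\Big[\xi_\sigma D^\nu h^{\mu\sigma}
  +\xi^\nu D^\mu h-\xi^\nu D_\sigma h^{\mu\sigma}
  -h^{\nu\sigma}D_\sigma\xi^\mu+\half hD^\nu\xi^\mu\Big]
  -(\mu\leftrightarrow\nu).
\end{equation}
This is the on-shell expression derived in \cite{BMR} directly from
the weakly vanishing Noether current.

We say that a covariant formulation of general relativity has \emph{no
  additional length scale} if its current scales like $d_V\theta$,
\begin{equation}
  \label{scaling}
  w[c^2g;c^2h_1,c^2h_2]=c^{n-2}\,w[g;h_1,h_2]
\end{equation}
for constant $c>0$. This is the case, for instance, when $L'$ involves
the metric and auxiliary fields, has field equations of at most second
order, and both $L'+2\kappa\Lambda\sqrt{|g|}$ and $\sigma$ are
homogeneous under a constant rescaling of the fields.

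Because $D_\mu$ is scale invariant, the corner term constructed in
section \ref{sec:exact} then obeys \eqref{scaling} too. Combining this
with covariance under the dilation $\hat x=cx$ shows that $E$ is
unchanged when every partial derivative of order $m$ of $g$, $h_1$ and
$h_2$ is multiplied by $c^{-m}$. The limit $c\to\infty$ gives
$E=E_0$. Conversely, the current with $E=E_0$ satisfies
\eqref{scaling} and is realized by \eqref{Lprime}. We conclude that
\emph{the co-dimension 2 forms of the covariant formulations of
  general relativity with no additional length scale are exactly}
\begin{equation}
  \label{family}
  k'_\xi\simeq k^P_\xi+\kappa\alpha\,E_+[h,\cL_\xi g]
  +\kappa\beta\,E_-[h,\cL_\xi g],
\end{equation}
\emph{with arbitrary $\alpha$ and, for $n=4$, arbitrary $\beta$. All
  first order ones give $k'_\xi\simeq k^P_\xi$ for every vector field
  $\xi$.}

To locate the metric formulation in this family, we use
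\begin{multline}
  d_V\theta^\mu=\kappa\sqrt{|g|}\Big[\half h_1D_\nu h_2^{\mu\nu}
  +\half h_1^{\mu\nu}D_\nu h_2-\half h_1D^\mu h_2\\
  +\half h_1^{\rho\sigma}D^\mu h_{2\,\rho\sigma}
  -h_1^{\nu\rho}D_\nu h_{2\,\rho}{}^{\mu}\Big]-(1\leftrightarrow2).
\end{multline}
Only the last term in the bracket contributes to $P^{[\mu\nu]}$, and
\eqref{Ww} gives $\alpha=-\half$, $\beta=0$, in agreement with
\cite{BC}. Since $W$ is linear in the Lagrangian, the formulation
$(1-t)L^P+tL$, in which the connection is auxiliary for $t\neq1$, has
$\alpha=-t/2$.

Vielbein formulations do not directly fit the definition of section
\ref{sec:covariant}, because a metric does not determine a vielbein.
They can be included as follows. Suppose that $L'$ is also invariant
under local Lorentz transformations, has field equations of at most
second order, and reduces to $L[g(e)]$ upon elimination of auxiliary
fields. By section \ref{sec:second}, $\sigma^*W'$ is Lorentz
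invariant. Its restriction to variations
$\delta e^a{}_\mu=\half e^{a\nu}h_{\nu\mu}$ thus depends only on
$g,h_1,h_2$. This restriction satisfies \eqref{green} for the metric
theory, since the right hand side of \eqref{green} is
$-d_V(\cE^{\mu\nu}\delta g_{\mu\nu})$ in either set of variables. The
gauge transformation with $h=\cL_\xi g$ is the Kosmann derivative. For
these variations, \eqref{covcomp}, \eqref{family} and the next
subsection apply without change. However, the restriction does not
commute with $d_V$, so that a first order vielbein formulation can
have non-zero $\alpha,\beta$. The corner terms of \cite{DPS,OS1} give
$\alpha=-\half$ for the Cartan action, and $\beta\neq0$ when the Holst
term is added.

\subsection{Asymptotics}
\label{sec:asymptotics}

We return to an arbitrary covariant formulation of an arbitrary metric
theory, with no condition on length scales. By \eqref{covcomp}, its
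charges on a closed surface $S$ differ from the Iyer-Wald ones by
\begin{equation}
  \Delta_\xi=\oint_S\big(k'_\xi-k^{\rm IW}_\xi\big)
  =\oint_SE[h_1,h_2],\qquad h_1=\delta g,\quad h_2=\cL_\xi g .
\end{equation}
Here $\oint_SE=\int d^{n-2}x\,E^{01}$ if $S$ lies at constant
$x^0,x^1$. When $\xi$ is an asymptotic Killing vector, $h_2$ obeys the
same fall-off conditions as $h_1$, and this is all that we use about
$\xi$. All bounds below are assumed to be uniform on $S$.

Suppose that, at a point and in some coordinates $\hat x$, the matrix
$\hat g_{\mu\nu}$ lies in a fixed compact set of Lorentzian metrics
and its derivatives are $O(\varepsilon)$, with $\varepsilon$
bounded. Suppose also that the $\hat h_{a\,\mu\nu}$ are $O(\varrho)$
and that their derivatives are $O(\varepsilon\varrho)$. The expression
$E$ is the same in all coordinates, bilinear in $h_1,h_2$ and smooth
in the finitely many derivatives of $g$ that it contains. The mean
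value theorem thus gives
\begin{equation}
  \label{estimate}
  \hat E^{\mu\nu}=\hat E_0^{\mu\nu}+O(\varepsilon\varrho^2),\qquad
  \hat E_0^{\mu\nu}=O(\varrho^2).
\end{equation}

\paragraph{Anti-de Sitter infinity.}
In coordinates $(t,z,x^A)$, let $z^2g_{\mu\nu}$ have a Lorentzian
limit for $z\to0$ and let $h_{a\,\mu\nu}=O(z^{s-2})$. The bounds on
$g$ and $h_a$ are assumed to be preserved by repeated application of
$z\dd_\mu$. Around a point $p$, set $x^\mu=x^\mu_p+z_p\hat x^\mu$.
Then \eqref{estimate} holds with $\varepsilon=1$ and $\varrho=z_p^s$,
so that
\begin{equation}
  E^{tz}=z_p^{2-n}\hat E^{tz}=O(z_p^{2s+2-n}).
\end{equation}
Hence $\Delta_\xi\to0$ if $s>(n-2)/2$. The standard conditions
\cite{HT,BH} have $s=n-1$.

\paragraph{Spatial infinity.}
For $n\geq4$ and in asymptotically Cartesian coordinates, let
$g_{\mu\nu}\to\eta_{\mu\nu}$. Assume that the derivatives of order
$m\geq1$ of $g_{\mu\nu}$ are $O(r^{-m})$, and that those of order
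$m\geq0$ of $h_{a\,\mu\nu}$ are $O(r^{3-n-m})$. Now $\varepsilon=1/r$
and $\varrho=r^{3-n}$, so that $\Delta_\xi=O(r^{4-n})$, which tends to
zero for $n\geq5$. For $n=4$, we impose a parity condition as in
\cite{RT}: $rh_{a\,\mu\nu}$ has a limit that is even under
$x^i\to-x^i$. Only $E_0$ can contribute, and the leading term of
$E_0^{0i}x_i/r$ is odd. Again $\Delta_\xi\to0$.

\paragraph{Null infinity.}
In coordinates $(u,r,x^A)$, we write $\cO(r^b)$ for functions that
remain $O(r^b)$ under repeated application of $r\dd_r$, $\dd_u$ and
$\dd_A$. We assume
\begin{equation}
  \label{bondi}
  g_{rr}=g_{rA}=0,\quad g_{uu}=\cO(r),\quad g_{ur}=\cO(1),\quad
  g_{uA}=\cO(r^{3/2}),\quad g_{AB}=\cO(r^2),
\end{equation}
where $g_{ur}\to-1$ and $r^{-2}g_{AB}$ tends to a Riemannian metric
$q_{AB}$. For the perturbations, we assume $h_{a\,rr}=h_{a\,rA}=0$,
and that the other components obey the bounds \eqref{bondi} multiplied
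by $r^{-(n-2)/2}$. This covers radiative perturbations in Bondi gauge
in any dimension. For $n=3$ and $n=4$, it also covers the BMS
transformations with the usual fall-off conditions (see
e.g.~\cite{BT}).

The difficulty is that $\dd_u$ does not improve the fall-off. It is
removed by a boost in the normal plane, which leaves the $ur$
component of a co-dimension 2 form unchanged. Around a point $p$, set
\begin{equation}
  \label{boost}
  u=u_p+r_p^{-1/2}\hat u,\qquad r=r_p+r_p^{1/2}\hat r,\qquad
  x^A=x^A_p+r_p^{-1}\hat x^A .
\end{equation}
By \eqref{bondi}, all the $\hat g_{\mu\nu}$ are bounded at $p$, and
$\det\hat g_{\mu\nu}=-\hat g_{ur}^2\det\hat g_{AB}$ stays away from
zero. Moreover,
\begin{equation}
  \frac{\dd}{\dd\hat u}=r_p^{-1/2}\dd_u,\qquad
  \frac{\dd}{\dd\hat r}=r_p^{-1/2}\,r_p\dd_r,\qquad
  \frac{\dd}{\dd\hat x^A}=r_p^{-1}\dd_A,
\end{equation}
so that every derivative gains at least a factor $r_p^{-1/2}$. Thus
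\eqref{estimate} holds with $\varepsilon=r_p^{-1/2}$ and
$\varrho=r_p^{-(n-2)/2}$. The transformation law of a density gives
$E^{ur}=r_p^{n-2}\hat E^{ur}$, and similarly for $E_0$. Therefore
\begin{equation}
  E^{ur}=\kappa\big(\alpha E_+^{ur}+\beta E_-^{ur}\big)+O(r^{-1/2}),
\end{equation}
however many derivatives $E$ contains.

The gauge conditions imply $g^{uu}=g^{uA}=0$, so that the only
non-zero component of $h_a^u{}_\rho$ is
$h_a^u{}_u=g^{ur}h_{a\,ur}$. Then
$h_1^u{}_\rho h_2^{\rho r}=(g^{ur})^3h_{1\,ur}h_{2\,ur}$ is symmetric
in $h_1,h_2$, and $E_+^{ur}=0$. For $n\neq4$, it follows that
$\Delta_\xi\to0$. For $n=4$, the same conditions give
$E_-^{ur}=\epsilon^{AB}g^{CD}h_{1\,AC}h_{2\,BD}$, with
$\epsilon^{AB}=\epsilon^{urAB}$. Writing
$h_{1\,AB}=r\,\delta C_{AB}+o(r)$ and
$h_{2\,AB}=r\,\delta_\xi C_{AB}+o(r)$, we find
\begin{equation}
  \label{dual}
  \lim_{r\to\infty}\Delta_\xi=\kappa\beta\int d^2x\,
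  \epsilon^{AB}q^{CD}\,\delta C_{AC}\,\delta_\xi C_{BD}.
\end{equation}
The integral is proportional to the variation of the dual charges, as
obtained from the Holst term in \cite{GGPerry,OS2}.

In summary, \emph{under the above fall-off conditions, all covariant
  formulations of a given metric theory have the same asymptotic
  charges, with the single exception of \eqref{dual} at null infinity
  in four dimensions. There, every value of $\beta$ occurs, and all
  formulations with $\beta=0$ give the Iyer-Wald charges.} The latter
include the first order formulations of section \ref{sec:covariant},
and also those whose current is invariant under reversal of
orientation, since $E_-$ is odd. Choosing $h_1=\cL_\zeta g$ for a
second asymptotic Killing vector $\zeta$ shows that the statement
extends to the central terms. For example, the Brown-Henneaux central
charge \cite{BH} is the same in all covariant formulations.

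The agreement found in \cite{BMR} for Killing vectors therefore holds
for the standard asymptotic Killing vectors as well. It cannot be
extended to arbitrary boundary conditions. For the anti-de Sitter
metric $z^{-2}(dz^2-dt^2+dx^Adx^A)$ with periodic $x^A$, the vector
fields $\zeta=z^{s+1}\dd_z$ and $\xi=z^{s+1}\dd_t$ generate
perturbations of order $z^{s-2}$, and
\begin{equation}
  E_+^{tz}[\cL_\zeta g,\cL_\xi g]=-2(s+1)^2z^{2s+2-n}.
\end{equation}
The condition $s>(n-2)/2$ is thus sharp: at the threshold, the
Palatini and metric charges already differ by a finite amount. In the
near-horizon region of an extremal black hole, neither the curvature
nor the perturbations decay, so that \eqref{estimate} suppresses
nothing, which is consistent with the dependence on auxiliary fields
found there \cite{KK,ACOTT}. In such cases, \eqref{main} describes
the full range of possible answers.

\end{document}
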